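\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Cf}{\mathcal C}
\newcommand{\Tf}{\mathcal T}

\title[A short proof of the Makar-Limanov rank conjecture]{A short proof of the asymptotic Makar-Limanov rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonconstant free polynomial over an algebraically closed field of characteristic zero. Makar-Limanov conjectured, and Yan, Shen and Yang recently proved, that $f$ has matrix values of arbitrarily small normalized rank. We give a short, self-contained proof. The equation $f=0$ is solved to any order in differential operators depending on a central parameter, and these operators are then truncated.
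\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Fix an algebraically closed field $\Bbbk$ of characteristic zero. For an element $f$ of the free algebra $\Bbbk\langle x_1,\ldots,x_d\rangle$ and an integer $n\geq1$, write
\[
 r_f(n)=\min\{\rank f(X_1,\ldots,X_d):X_1,\ldots,X_d\in M_n(\Bbbk)\}.
\]
A nonconstant commutative polynomial always has a zero, but a nonconstant free polynomial can have $r_f(n)>0$ for all $n$. This is a basic obstacle to a Nullstellensatz for matrices of unrestricted size; see the survey of Vol\v{c}i\v{c} \cite{Volcic}.

The standard example is $f=1-x_1x_2+x_2x_1$, whose values on $n\times n$ matrices all have trace $n$. The equation $f=0$ is nevertheless solved on $\Bbbk[a]$ by the operators $d/da$ and multiplication by $a$. Truncating them to polynomials of degree less than $n$ spoils the equation only on the basis vector $a^{n-1}$, so $r_f(n)=1$.

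Makar-Limanov, who had earlier solved free polynomial equations in a skew field of formal series \cite{ML}, conjectured that $\inf_n r_f(n)/n=0$ for every nonconstant $f$ \cite[Conjecture~6.1]{Volcic}. Yan, Shen and Yang \cite{YSY} proved the conjecture and formalized the result in Lean. Theirs is the only previous proof known to us. We give a shorter one.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be algebraically closed of characteristic zero, and let $f\in\Bbbk\langle x_1,\ldots,x_d\rangle$ be nonconstant. There is a constant $C$, depending only on $f$, such that $r_f(n)\leq C\sqrt n$ for all $n\geq1$. In particular,
\[
 \inf_{n\geq1}\frac{r_f(n)}{n}=0.
\]
\end{theorem}

The estimates in \cite{YSY} give the same order of growth, so what is new here is the proof. We keep their overall plan: find approximate zeros among symbols by Newton's method, pass to operators by Taylor expansion and normal ordering, truncate, and descend to $\Bbbk$. Solving equations term by term in an algebra of symbols goes back to \cite{ML}; see also \cite{Kolesnikov}. Three changes remove most of the work.

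First, we expand in a \emph{central} parameter $\hbar$, whereas \cite{YSY} expands in a noncentral symbol that is itself substituted for one of the variables. Rescaling the unknowns by a power of $\hbar$ then just rescales each homogeneous part of the equation, and all $d$ variables can be treated alike. The reduction to two generators and the twisting, polarization and order estimates of \cite[Lemmas~2 and~4--6]{YSY} are not needed. Second, our Newton step accepts \emph{any} zero of the leading equation, since either the multiplicity drops or no new denominator appears. This dispenses with the inequations, the choice of a special factor and the orbit estimate of \cite[Lemmas~7--9]{YSY}. Third, our symbols act as operators on a space of Laurent series, so the algebra of infinite matrices in \cite[Lemma~11]{YSY} is avoided.

The individual tools are classical. The alternative in the Newton step is adapted from the usual proof of Puiseux's theorem \cite[Chapter~IV]{Walker}. Lemma~\ref{lem:zero} is standard differential algebra \cite{Ritt,Kolchin}, and the recursion in its proof is the one used by Makar-Limanov and Umirbaev for Poisson algebras \cite[Proposition~1]{MLU}. The truncation is a F\o lner argument of the kind familiar for amenable algebras \cite{Elek,AP}. We assume only unique factorization in polynomial rings and Hilbert's Nullstellensatz.

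Section~\ref{sec:symbols} rewrites $f=0$ as a differential equation with parameter $\hbar$. Section~\ref{sec:zero} solves differential equations without a parameter, and Section~\ref{sec:newton} deduces approximate solutions when the parameter is present. Section~\ref{sec:compression} turns an approximate solution into matrices over an extension of $\Bbbk$, and Section~\ref{sec:final} returns to $\Bbbk$.

From now on $f$ is fixed, and $D\geq1$ is the largest length of a word occurring in it.

\section{Symbols and their operators}\label{sec:symbols}
A \emph{coefficient ring} is a power series ring $\Cf=\FF[[a,b]]$ over a field $\FF\supseteq\Bbbk$, with its derivations $\partial_a$ and $\partial_b$. For $\alpha=(i,j)$ put $\partial^\alpha=\partial_a^i\partial_b^j$. An \emph{extension} of $\Cf$ is a coefficient ring $\Cf'$ with an injective $\Bbbk$-algebra homomorphism $\Cf\to\Cf'$ that commutes with both derivations. This homomorphism need not preserve $\FF$, $a$ or $b$.

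Let $u=(u_1,\ldots,u_d)$ be unknown functions. We write $\Cf\{u\}$ for the commutative polynomial ring over $\Cf$ in the independent variables $\partial^\alpha u_\ell$, called \emph{jets}, and similarly over other rings with two commuting derivations. The derivations extend to $\Cf\{u\}$ as the notation indicates, and its elements can be evaluated at tuples from any extension of $\Cf$. The \emph{degree} of an element is its degree in the jets.

Let $\hbar$ be a further commuting variable, killed by both derivations. For a series $G$ in $\hbar$, let $\ord G$ be its least exponent, with $\ord0=\infty$. If $G\in\Cf\{u\}[[\hbar]]$, then $G_k$ denotes the series obtained by keeping the homogeneous part of degree $k$ of each coefficient.

The usual composition rule for symbols of differential operators is
\[
 U\star V=\sum_{j\geq0}\frac{\hbar^j}{j!}\,(\partial_b^jU)(\partial_a^jV).
\]
Evaluate $f$ at $u_1,\ldots,u_d$ using $\star$, bracketing every word from the right. The result is a series
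\[
 \Phi=\Phi_0+\Phi_1+\cdots+\Phi_D\in\Bbbk\{u\}[[\hbar]],
\]
in which $\Phi_k$ is the contribution of the words of length $k$.

Given an integer $p\geq1$, put $t=\hbar^{1/p}$ and $E=\FF[[a]]((t))$. A \emph{symbol} is an element of $\Cf((t))$. It can be written as $U=\sum_{j\geq0}c_jb^j$, where the $c_j\in E$ have orders bounded below, and it defines an $\FF$-linear operator
\[
 \widehat U=\sum_{j\geq0}c_j(\hbar\partial_a)^j:E\longrightarrow E.
\]
The sum converges $t$-adically because of the factor $\hbar^j$. Since $\Phi$ has bounded degree, it can be evaluated at a tuple of symbols, and this gives the value of $f$ at that tuple under $\star$.

\begin{lemma}\label{lem:symbols}
For every tuple $U=(U_1,\ldots,U_d)$ of symbols,
\begin{equation}\label{eq:operators}
 f(\widehat U_1,\ldots,\widehat U_d)=\widehat{\Phi(U)}.
\end{equation}
Moreover, $\Phi_D\neq0$.
\end{lemma}
\begin{proof}
For $c,c'\in E$, the Leibniz rule gives
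\[
 c(\hbar\partial_a)^k\circ c'(\hbar\partial_a)^l
 =\sum_{j=0}^k\binom kj\hbar^j\,c\,(\partial_a^jc')\,(\hbar\partial_a)^{k+l-j},
\]
which is the operator of $cb^k\star c'b^l$. Each term carries the factor $\hbar^{k+l}$, so we may sum over $k$ and $l$. Thus the operator of a $\star$-product of two symbols is the composite of their operators, and \eqref{eq:operators} follows.

Now take $\FF=\Bbbk$ and $p=1$. An operator $\sum_{j<D}c_j\partial_a^j$ with $c_j\in\Bbbk[a]$ comes from the symbol $\sum_{j<D}c_j\hbar^{-j}b^j$. It sends $a^j$ to $j!\,c_j$ plus terms involving only $c_0,\ldots,c_{j-1}$, so its values on $1,a,\ldots,a^{D-1}$ can be prescribed freely in $\Bbbk[a]$. Let $x_{i_D}\cdots x_{i_1}$ be a word with coefficient $\gamma\neq0$ in $f$. Choose symbols $U_\ell$ such that, for $1\leq j\leq D$,
\[
 \widehat U_\ell(a^{j-1})=a^j\ \text{ if }\ell=i_j,\qquad
 \widehat U_\ell(a^{j-1})=0\ \text{ otherwise}.
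\]
The chosen word sends $1$ to $a^D$, and all other words of length $D$ send $1$ to $0$. By \eqref{eq:operators}, applied to the part of $f$ of degree $D$, the operator of $\Phi_D(U)$ sends $1$ to $\gamma a^D\neq0$.
\end{proof}

\section{Solving a single differential equation}\label{sec:zero}
Order the jets $\partial_a^i\partial_b^ju_\ell$ lexicographically by $(i+j,i,\ell)$. Every jet has finitely many predecessors. Each of the two derivations preserves this ordering and sends every jet to a higher one.

\begin{lemma}\label{lem:zero}
If $\Psi\in\Cf\{u\}$ has positive degree, then $\Psi(v)=0$ for some tuple $v$ in an extension of $\Cf$.
\end{lemma}
\begin{proof}
Extend the derivations to $\KK=\Frac\Cf$, and let $P$ be an irreducible factor of $\Psi$ in $\KK\{u\}$. Let $z$ be the highest jet in $P$, and put $S=\partial P/\partial z$. By the chain rule and induction on $\alpha$,
\begin{equation}\label{eq:prolongation}
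 \partial^\alpha P=S\,\partial^\alpha z+Q_\alpha\qquad(\alpha\neq0),
\end{equation}
where $Q_\alpha$ involves only jets lower than $\partial^\alpha z$.

The ordinary ideal $(P)$ is prime. Let $\FF'$ be the fraction field of $\KK\{u\}/(P)$. The polynomial $S$ is nonzero and has smaller degree in $z$ than $P$, so its class in $\FF'$ is nonzero. Define a $\KK$-algebra homomorphism $\varphi:\KK\{u\}\to\FF'$ as follows. Every jet that is not a proper derivative of $z$ goes to its own class; this already gives $\varphi(P)=0$ and $\varphi(S)\neq0$. For the remaining jets, in increasing order, set $\varphi(\partial^\alpha z)=-\varphi(Q_\alpha)/\varphi(S)$. By \eqref{eq:prolongation}, $\varphi(\partial^\alpha P)=0$ for every $\alpha$.

Take new variables, again named $a$ and $b$, and consider the Taylor map
\[
 \Tf:\KK\{u\}\longrightarrow\FF'[[a,b]],\qquad
 \Tf(Q)=\sum_{i,j\geq0}\varphi(\partial_a^i\partial_b^jQ)\,\frac{a^ib^j}{i!\,j!}.
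\]
It commutes with both derivations, and the Leibniz rule shows that it is a $\Bbbk$-algebra homomorphism. It is injective on the field $\KK$, so it makes $\FF'[[a,b]]$ an extension of $\Cf$. Since $\Tf(P)=0$, the tuple $v=(\Tf(u_1),\ldots,\Tf(u_d))$ satisfies $\Psi(v)=\Tf(\Psi)=0$.
\end{proof}

\section{Newton approximation by induction}\label{sec:newton}

\begin{proposition}\label{prop:newton}
Let $G\in\Cf\{u\}[[\hbar]]$ and $m\geq1$ satisfy $\ord G_0>0$ and $\ord G_m=0$. For every integer $T$ there are an extension $\Cf'$ of $\Cf$, a positive integer $p\leq m!$ and a tuple $w\in\Cf'[\hbar^{1/p}]^d$ such that $\ord G(w)\geq T$.
\end{proposition}
\begin{proof}
We use induction on $m$ and, for fixed $m$, on $T$, treating all $\Cf$ and $G$ at once. Put $r_k=\ord G_k$. If $T\leq r_0$, take $w=0$; this covers all $T\leq1$. Otherwise $r_0$ is finite, and we set
\[
 s=\max_{1\leq k\leq m}\frac{r_0-r_k}{k}\geq\frac{r_0}{m}>0.
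\]
The denominator $e$ of $s$ is at most $m$. For all $k\geq0$ we have $r_k+ks\geq r_0$. Equality holds for $k=0$ and for some $k\in\{1,\ldots,m\}$, but not for $k>m$, since then $ks>ms\geq r_0$. Hence
\begin{equation}\label{eq:rescale}
 \hbar^{-r_0}G(\hbar^su)=\sum_{k\geq0}\hbar^{ks-r_0}G_k(u)
\end{equation}
lies in $\Cf\{u\}[[\hbar^{1/e}]]$, and its coefficient $\Psi$ of $\hbar^0$ satisfies $\Psi(0)\neq0$ and $1\leq\deg\Psi\leq m$.

By Lemma~\ref{lem:zero}, after extending $\Cf$ we may choose $v\in\Cf^d$ with $\Psi(v)=0$. Put
\[
 H(u)=\hbar^{-r_0}G\bigl(\hbar^s(v+u)\bigr)\in\Cf\{u\}[[\hbar^{1/e}]].
\]
Its coefficient of $\hbar^0$ is $\Psi(v+u)$, a nonzero polynomial of degree at most $m$ without constant term. If $\ord H(w')\geq T-r_0$, then $w=\hbar^s(v+w')$ satisfies $\ord G(w)\geq T$. There are two cases.

Suppose that $\Psi(v+u)$ has a nonzero homogeneous part of some degree $m'$ with $1\leq m'<m$. Regard $H$ as a series in the parameter $\hbar^{1/e}$. Induction on $m$ gives a suitable $w'$, polynomial in $\hbar^{1/(ep')}$ with $p'\leq m'!$, and $p=ep'\leq m!$ as required.

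Otherwise $\Psi(v+u)$ is homogeneous of degree $m$. Evaluating it at $u=(1-\lambda)(-v)$ and at $u=-v$ gives
\[
 \Psi(\lambda v)=(1-\lambda)^m\,\Psi(0)\qquad(\lambda\in\Bbbk).
\]
The coefficient of $\lambda$ is $-m\Psi(0)$, which is nonzero in characteristic zero. Thus $\Psi$ has a nonzero part of degree one. By \eqref{eq:rescale} this means $r_1+s=r_0$, so $s$ is an integer and $e=1$. Therefore $H$ is a series in $\hbar$ satisfying the hypotheses with the same $m$. Since $T-r_0<T$, induction on $T$ gives $w'$, and $w$ is polynomial in the same root of $\hbar$ as $w'$.
\end{proof}

\section{Compression to finite matrices}\label{sec:compression}
As in Section~\ref{sec:symbols}, let $\Cf=\FF[[a,b]]$, $\hbar=t^p$ and $E=\FF[[a]]((t))$. Give the monomial $a^it^j$ the \emph{weight} $i+j$, and let $E_k\subseteq E$ consist of the series all of whose monomials have weight at least $k$.

\begin{proposition}\label{prop:compression}
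Let $L,N\geq1$ be integers, and let $U_1,\ldots,U_d\in t^{-L}\Cf[[t]]$ satisfy $\Phi(U)\in t^N\Cf[[t]]$. Then there are square matrices $X_1,\ldots,X_d$ over $\FF$, of size $N(N+1)/2$, with
\[
 \rank f(X_1,\ldots,X_d)\leq2DLN.
\]
\end{proposition}
\begin{proof}
Neither $\hbar\partial_a$ nor multiplication by an element of $\FF[[a,t]]$ lowers weights or exponents of $t$. Hence each $\widehat U_\ell$ lowers both by at most $L$. By \eqref{eq:operators}, $f(\widehat U)$ raises weights by at least $N$.

Let $W$ be the $\FF$-span of the $N(N+1)/2$ monomials $a^it^j$ with $i,j\geq0$ and $i+j<N$. Let $\pi:E\to W$ delete all other monomials, and put $X_\ell=\pi\widehat U_\ell|_W$. The monomials of $W$ with $j\geq DL$ span a subspace $W'$ of codimension at most $DLN$. We claim that for $\xi\in W'$ and every word $\omega$ of length $k\leq D$,
\begin{equation}\label{eq:truncation}
 \omega(X)\xi\in t^{(D-k)L}\FF[[a,t]],\qquad
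 \omega(X)\xi-\omega(\widehat U)\xi\in E_{N-kL}.
\end{equation}
This is clear for $k=0$. Suppose it holds for a word $\omega$ of length $k<D$. Then $\widehat U_\ell\,\omega(X)\xi$ has all exponents of $t$ at least $(D-k-1)L\geq0$, so $\pi$ deletes from it only monomials of weight at least $N$. It also differs from $\widehat U_\ell\,\omega(\widehat U)\xi$ by an element of $E_{N-(k+1)L}$. This proves \eqref{eq:truncation} for the word $x_\ell\omega$.

Summing over the words of $f$ and using $f(\widehat U)\xi\in E_N$, we find that $f(X)$ maps $W'$ into $W\cap E_{N-DL}$. At most $DL$ weights occur in this space, each on at most $N$ monomials, so its dimension is at most $DLN$. Adding the codimension of $W'$ gives the bound.
\end{proof}

\section{Descent and proof of the theorem}\label{sec:final}

\begin{lemma}\label{lem:descent}
If $\FF\supseteq\Bbbk$ is a field and $X\in M_n(\FF)^d$, then $r_f(n)\leq\rank f(X)$.
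\end{lemma}
\begin{proof}
Let $\rho=\rank f(X)$. The minors of size $\rho+1$ of the value of $f$ at generic $n\times n$ matrices are polynomials over $\Bbbk$ in $dn^2$ commuting variables. They vanish at $X$, so they generate a proper ideal. By Hilbert's Nullstellensatz they have a common zero over $\Bbbk$, and there $f$ has rank at most $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:symbols}, $\nu=\ord\Phi_D$ is finite. Put $R=\nu+1$ and
\[
 G(u)=\hbar^{DR-\nu}\,\Phi(\hbar^{-R}u)=\sum_{k=0}^D\hbar^{(D-k)R-\nu}\,\Phi_k(u).
\]
Then $\ord G_D=0$ and $\ord G_k\geq1$ for $k<D$. So Proposition~\ref{prop:newton} applies to $G$ over $\Bbbk[[a,b]]$ with $m=D$. The coefficients of $G$ lie in $\Bbbk\{u\}$, so they are unchanged by extensions.

Given $n\geq1$, let $N$ be the largest integer with $N(N+1)/2\leq n$. Then $1\leq N\leq\sqrt{2n}$ and $n-N(N+1)/2\leq N$. Taking $T=N+DR$, we obtain a coefficient ring $\Cf=\FF[[a,b]]$, an integer $p\leq D!$ and $w\in\Cf[t]^d$, where $t=\hbar^{1/p}$, with $\ord G(w)\geq N+DR$. The tuple $U=\hbar^{-R}w$ has entries in $t^{-pR}\Cf[[t]]$, and
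\[
 \Phi(U)=\hbar^{\nu-DR}G(w)\in\hbar^N\Cf[[t]]\subseteq t^N\Cf[[t]].
\]
Proposition~\ref{prop:compression}, with $L=pR$, gives matrices over $\FF$ of size $N(N+1)/2$ at which $f$ has rank at most $2DpRN$. Enlarging them to size $n$ by a zero diagonal block increases the rank of the value by at most $N$. Lemma~\ref{lem:descent} now yields
\[
 r_f(n)\leq(2D\cdot D!\cdot R+1)\sqrt{2n}.
\]
Both $D$ and $R$ depend only on $f$, and the theorem follows.
\end{proof}

\subsection*{Declaration of generative AI}
This paper was written by an AI system. The proof given here has not been checked in a proof assistant.

\end{document}
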